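\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bc}{\mathbf{c}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Badly approximable points over local fields]{Badly Approximable Points on Manifolds over Local Fields are Hyperplane Absolute Winning}
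\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be $\QQ_p$ or a field of Laurent series over a finite field. We prove that weighted badly approximable points are hyperplane absolute winning on every nondegenerate analytic submanifold of $F^n$. This settles the non-Archimedean form of Davenport's problem. The result holds over every global field, at finitely many places simultaneously, and for inseparable parametrizations. We also obtain a winning set of real, complex and $p$-adic numbers that are simultaneously badly approximable by integer polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted badly approximable points over local fields}
A \textsl{weight} is a vector $\br=(r_1,\dots,r_n)$ of positive numbers with sum $1$. A point $y\in\QQ_p^n$ is \textsl{$\br$-badly approximable} if
\begin{equation}\label{E:badp}
\inf_{\bq\in\ZZ^{n+1}\setminus\{0\}}\ \max_{1\le i\le n}\|\bq\|^{1+r_i}\,|q_0y_i-q_i|_p>0,
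\end{equation}
where $\|\bq\|=\max_i|q_i|$. For a finite field $\FF$ and $y\in\FF((X^{-1}))^n$, the corresponding condition is
\begin{equation}\label{E:badff}
\inf_{\bq\in\FF[X]^{n+1}\setminus\{0\}}\ \max_{1\le i\le n}\|\bq\|^{r_i}\,|q_0y_i-q_i|>0.
\end{equation}
In both cases the exponents are those supplied by the pigeonhole principle. If $F$ is either field, we write $\Bad_F(\br)$ for the set of such points.

A map $f=(f_1,\dots,f_n)$ from an open set $U\subseteq F^m$ to $F^n$ is \textsl{analytic} if it is locally given by convergent power series. We call it \textsl{nondegenerate} if $1,f_1,\dots,f_n$ are linearly independent over $F$ on every nonempty open subset of $U$. In characteristic $p$ this allows curves such as $(x,x^p)$, whose second derivative vanishes identically.

Over $\RR$, Davenport \cite{Da} asked whether the parabola carries a continuum of badly approximable points. Badziahin and Velani \cite{BV} proved that it does, after the solution of Schmidt's conjecture in \cite{BPV}, and they conjectured that such points are winning on nondegenerate manifolds. Full Hausdorff dimension on manifolds was obtained by Beresnevich \cite{Be} and Yang \cite{Ya}. Beresnevich, Nesharim and Yang proved the winning property on $\RR^n$ and on analytic curves \cite{BNY21,BNY22}. Very recently, Wu proved it for matrices \cite{Wu} and for bounded orbits on quotients of real Lie groups \cite{Wu2}, and Datta and Shao \cite{DS} proved it on nondegenerate real analytic manifolds.

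Over non-Archimedean fields the measure theory on manifolds is well developed. Extremality was established by Kleinbock and Tomanov \cite{KT} and by Ghosh \cite{Gh}, and badly approximable points on $p$-adic manifolds were shown to be null in \cite{BDGW}. The existence results, however, concern the ambient space: $\Bad_F(\br)$ has full dimension by Kristensen, Thorn and Velani \cite{KTV}, extending work of Abercrombie \cite{Ab}. For one variable over a number field, see \cite{EGL,KL}. As far as we know, the following has remained open even for the curves $(x,\dots,x^n)$.

\begin{question}[Davenport's problem over local fields]\label{Q:main}
Let $f:U\to F^n$ be analytic and nondegenerate. Is $f^{-1}(\Bad_F(\br))$ uncountable? Does it have full dimension? Is it winning?
\end{question}

We show that all three answers are affirmative. The abbreviation HAW means \textsl{hyperplane absolute winning}, which is defined in Section \ref{SS:game}. A subset of $U$ is \textsl{thick} if it has full Hausdorff dimension in every ball in $U$.

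\begin{theorem}\label{T:main}
Let $F=\QQ_p$ or $\FF((X^{-1}))$, and let $f:U\to F^n$ be analytic and nondegenerate. For every weight $\br$, the set $f^{-1}(\Bad_F(\br))$ is HAW on $U$.
\end{theorem}

\begin{corollary}\label{C:main}
For countably many nondegenerate analytic maps $f^{(k)}:U\to F^{n_k}$ and weights $\br_k$, the set $\bigcap_k (f^{(k)})^{-1}(\Bad_F(\br_k))$ is thick in $U$.
\end{corollary}

\subsection{Approximation by algebraic numbers}
Sprind\v zuk asked how small an integer polynomial can be at several real, complex and $p$-adic points at once. For almost all points this was answered by \v Zeludevi\v c \cite{Ze}. Our second result gives points at which the pigeonhole bound is sharp up to a constant.

Let $F_1,\dots,F_s$ be local fields of characteristic zero. Thus $F_\sigma$ is an extension of some completion $\QQ_{v_\sigma}$, of finite degree $d_\sigma$, and we extend $|\cdot|_{v_\sigma}$ to it. Put $\epsilon_\sigma=1$ if $v_\sigma=\infty$ and $\epsilon_\sigma=0$ otherwise. For a place $v$ put $m_v=\sum_{v_\sigma=v}d_\sigma$, and identify $\prod_\sigma F_\sigma$ with $\prod_v\QQ_v^{m_v}$. We write $H(\cdot)$ for the naive height of a polynomial or an algebraic number.

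\begin{theorem}\label{T:poly}
Let $n\ge\max_v m_v$, and let $\tau_1,\dots,\tau_s>0$ satisfy $\sum_\sigma d_\sigma\tau_\sigma=n+1$. Then the set of $(x_\sigma)\in\prod_\sigma F_\sigma$ such that
$$
\inf_{\substack{P\in\ZZ[T]\setminus\{0\}\\ \deg P\le n}}\ \max_{1\le\sigma\le s}H(P)^{\tau_\sigma-\epsilon_\sigma}|P(x_\sigma)|>0
$$
is HAW.
\end{theorem}

The case of one $p$-adic variable gives the counterpart of the results of \cite{Be,Ya,BNY22} on real numbers badly approximable by algebraic numbers.

\begin{corollary}\label{C:alg}
There is an HAW set of $x\in\ZZ_p$ with the following property. For every $n\ge1$ there are $c,C>0$ such that $|x-\alpha|_p\ge cH(\alpha)^{-n-1}$ for all algebraic $\alpha$ of degree at most $n$, while $|x-\alpha|_p\le CH(\alpha)^{-n-1}$ for infinitely many such $\alpha\in\ZZ_p$.
\end{corollary}

\subsection{Relationship to heights and bounded orbits}\label{SS:heights}
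Theorem \ref{T:main} is a special case of a statement about an arbitrary global field $K$. For a place $v$, let $|\cdot|_v$ be the usual absolute value if $K_v$ is $\RR$ or $\CC$, and the normalized one otherwise. Put $\nu_v=2$ for complex $v$ and $\nu_v=1$ for all other $v$, so that $\prod_v|a|_v^{\nu_v}=1$ for $a\in K^\times$. Set $d=n+1$ and number the coordinates of $K^d$ by $0,\dots,n$.

Fix a finite nonempty set $S$ of places. Let $g=(g_v)$ be a family of invertible $d\times d$ matrices over the fields $K_v$, with $g_v$ the identity for $v\notin S$. Let $\omega=(\omega_{v,i})$ be a finitely supported family of real numbers, and put $\omega_v(I)=\sum_{i\in I}\omega_{v,i}$. If $W\subseteq K^d$ is a subspace of dimension $r\geq 1$ with Pl\"ucker vector $\xi\in\bigwedge^rK^d$, its \textsl{twisted height} (compare \cite{RT}) is
\begin{equation}\label{E:height}
h_\omega(W;g)=\sum_v\nu_v\log\max_{|I|=r}e^{\omega_v(I)}\,\bigl|({\textstyle\bigwedge^r}g_v\,\xi)_I\bigr|_v .
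\end{equation}
By the product formula this does not depend on the choice of $\xi$. We put $h_\omega(0;g)=0$, and call $W$ \textsl{proper} if $0\ne W\ne K^d$.

A finitely supported family $\bc=(c_{v,i})$ is \textsl{balanced} if $\sum_v\nu_v\sum_ic_{v,i}=0$. It is \textsl{admissible} if, in addition, $c_{v,0}\ge c_{v,i}$ for all $v\in S$ and all $i$, and the numbers
$$
\mu(J)=\sum_v\nu_vc_v(J)+
\begin{cases}
0,&0\in J,\\
\sum_{v\in S}\nu_v\bigl(c_{v,0}-\min_{j\in J}c_{v,j}\bigr),&0\notin J,
\end{cases}
$$
are positive for all nonempty $J\subsetneq\{0,\dots,n\}$. For $y=(y_v)\in\prod_{v\in S}K_v^n$, let $u_y$ be the family of matrices $\left(\begin{smallmatrix}1&y_v\\0&I_n\end{smallmatrix}\right)$, $v\in S$.

\begin{theorem}\label{T:global}
Let $\bc$ be admissible. For $v\in S$, let $U_v\subseteq K_v^{m_v}$ be open and let $f_v:U_v\to K_v^n$ be analytic and nondegenerate. Write $f(x)=(f_v(x_v))_{v\in S}$. Then
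$$
\Bigl\{x\in\prod_{v\in S}U_v:\ \inf_{t\ge0}\ \inf_{W\ \mathrm{proper}}h_{t\bc}(W;u_{f(x)})>-\infty\Bigr\}
$$
is HAW on $\prod_{v\in S}U_v$.
\end{theorem}

When the numbers $e^{c_{v,i}}$ are the absolute values of the entries of an adelic diagonal matrix $a$, the displayed condition is Mahler's criterion for the forward $a$-orbit of the adelic lattice $u_{f(x)}K^d$ to be bounded. The hypothesis on $\mu(J)$ is sharp apart from the boundary case: if some $\mu(J)<0$, then the height of the coordinate subspace indexed by $J$ tends to $-\infty$ for every $x$. For $K=\QQ$ and $S=\{\infty\}$, Theorem \ref{T:global} contains the theorem of \cite{DS} on nondegenerate manifolds.

\subsection{Organization of the paper and outline of the proof}
Section \ref{S:pre} collects facts about the game, analytic functions and heights. In Section \ref{S:large} we show that Alice can keep many analytic functions from becoming small, as long as the requests to do so arrive slowly enough. This takes the place of the non-divergence estimates for fractal measures used in \cite{BNY21,BNY22,Wu,DS}, and it works in every characteristic. Real versions of its two ingredients are the algebraic-set game of \cite{FKMS} and the potential game of \cite{FSU}.

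Section \ref{S:global} proves that heights grow linearly in $t$ on a fixed ball. It also replaces one coordinate by a derivative of the approximating linear form, as is done in \cite{BNY22}. In positive characteristic this may have to be a Hasse derivative of higher order, and that order changes the scale of the ball which corresponds to time $t$.

Section \ref{S:local} introduces a two-parameter deformation of the heights. It shows that if a subspace has small height on a ball much larger than that scale, then one of two further deformations makes its height much smaller. The deformation and the alternative are due to Wu \cite[Section 4]{Wu}, who works with real matrices and orthogonal projections. We derive the alternative from a Pl\"ucker relation, so that it holds over any field.

In Section \ref{S:proofs}, Alice protects a flag of subspaces for each deformed height, in the manner of Kleinbock and Margulis \cite{KM}. The alternative limits the number of flags that can change in a round, and the theorems follow.

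\section{Preliminaries}\label{S:pre}

\subsection{The hyperplane absolute game}\label{SS:game}
Let $\XX=\prod_{v\in S}K_v^{m_v}$, with the maximum norm. Balls are closed and come with a specified center and radius $\rho(B)$. Each ball is a product $B=\prod_vB_v$. A \textsl{hyperplane} is a set $\{x:x_v\in L\}$, where $v\in S$ and $L$ is an affine hyperplane of $K_v^{m_v}$. The following variant of Schmidt's game \cite{Sch} was introduced for $\XX=\RR^m$ in \cite{BFKRW}.

\begin{definition}
Let $U\subseteq\XX$ be open and $\beta\in(0,1)$. Bob first chooses a ball in $U$. Whenever he has chosen a ball $B$, Alice names a hyperplane. Bob must then choose a ball $B'\subseteq B$ which misses the $\beta\rho(B)$-neighborhood of that hyperplane and satisfies $\beta\rho(B)\le\rho(B')\le\rho(B)$. Alice wins by default if Bob cannot move or if the radii do not tend to $0$. Otherwise she wins if the common point of the balls lies in the target set. The target is \textsl{HAW on $U$} if she has a winning strategy for every $\beta$.
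\end{definition}

We say that Alice can \textsl{force} a ball with some property if she can ensure that such a ball occurs unless she wins by default. For example, if $\rho'$ is at most the current radius, then by playing arbitrarily, or \textsl{waiting}, she forces a ball with radius in $[\beta\rho',\rho']$.

\begin{lemma}\label{L:HAW}
A countable intersection of HAW sets is HAW, and HAW sets are thick.
\end{lemma}

\begin{proof}
For the first claim, Alice uses the turns congruent to $2^{j-1}$ modulo $2^j$ to follow her strategy for the $j$th set with parameter $\beta^{2^j}$.

For the second, let $\delta=\sum_v\nu_vm_v$, the dimension of $\XX$. If $\beta$ is small, every ball of radius $\rho$ contains $\gg\beta^{-\delta}$ balls of radius $\beta\rho$ that are $\beta\rho$-separated and miss the $\beta\rho$-neighborhood of a given hyperplane. Letting Bob try all of them against a winning strategy gives a Cantor subset of the target. By the mass distribution principle its dimension is at least $\delta-O(1/|\log\beta|)$.
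\end{proof}

\subsection{Analytic functions on small balls}\label{SS:analytic}
Fix a ball $Z\subseteq\XX$. For each $v\in S$, let $\cF_v$ be a finite-dimensional space of $K_v$-valued analytic functions on a neighborhood of $Z_v$. We regard them as functions on $Z$ and write $\|\phi\|_B=\sup_B|\phi|$. The \textsl{Hasse derivatives} are defined by $\phi(x+z)=\sum_\alpha\partial_\alpha\phi(x)z^\alpha$. Implied constants may depend on fixed data such as $Z$ and $\cF_v$, and later on $g$, $\bc$ and $\beta$. A ball is \textsl{small} if its radius is below a threshold depending only on such data.

\begin{lemma}\label{L:analytic}
For every sufficiently large integer $D$, the following hold for all small balls $B\subseteq Z$, all $x\in B$ and all $\phi,\phi_1,\dots,\phi_d\in\cF_v$. Here $\rho=\rho(B)$.
\begin{enumerate}
\item[(i)] $\|\phi\|_B\asymp\max_{|\alpha|\le D}|\partial_\alpha\phi(x)|\rho^{|\alpha|}$.
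\item[(ii)] The Taylor polynomial $P$ of $\phi$ of degree $D$ at $x$ satisfies $\|\phi-P\|_B\ll\rho\|\phi\|_B$.
\item[(iii)] If $B'\subseteq B$ and $\rho(B')\le\rho$, then $\|\phi\|_{B'}\gg(\rho(B')/\rho)^D\|\phi\|_B$.
\item[(iv)] At some point of $B_v$ one has $|\phi_i|\gg\|\phi_i\|_B$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it suffices to work near a point $x_0\in Z_v$. Replace $\cF_v$ by its space of germs at $x_0$, and fix a norm $\|\cdot\|_*$ on it. For large $D$, taking the jet of order $D$ is injective at $x_0$, and hence uniformly injective at all nearby points. Rescaling, and using the equivalence of norms on polynomials of degree at most $D$, we get
$$
\|P\|_B\asymp\max_{|\alpha|\le D}|\partial_\alpha\phi(x)|\rho^{|\alpha|}\gg\rho^D\|\phi\|_* .
$$
Since $\|\phi-P\|_B\ll\rho^{D+1}\|\phi\|_*$, this proves (i) and (ii). Part (iii) follows by applying (i) to both balls at a point of $B'$. Finally, polynomials of degree at most $D$ satisfy $\|P_1\cdots P_d\|_B\gg\prod_i\|P_i\|_B$, by rescaling and compactness. Together with (ii) this gives (iv).
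\end{proof}

\subsection{Heights of subspaces}
From now on we allow $g_v$, for $v\in S$, to have entries in a fixed finite extension $E_v$ of $K_v$. Formula \eqref{E:height} is unchanged. The next lemma rests on the familiar submodularity of heights (see \cite{SV}), whose short proof we include.

\begin{lemma}\label{L:height}
\begin{enumerate}
\item[(i)] If $g'_v=z_vg_v$ and $|(z_v)_{ij}|_v\le Ce^{\omega_{v,j}-\omega_{v,i}}$ for all $v\in S$ and all $i,j$, then $h_\omega(W;g')\le h_\omega(W;g)+O_C(1)$.
\item[(ii)] Write $h=h_\omega(\,\cdot\,;g)$. For every chain $0=W_0\subsetneq\dots\subsetneq W_s=K^d$ and every subspace $W$,
$$
h(W)\ge\sum_{i=1}^s\Bigl(h\bigl(W_{i-1}+(W\cap W_i)\bigr)-h(W_{i-1})\Bigr)-O(1),
$$
with a constant depending only on $K$ and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the $(I,J)$ minor of $z_v$ is $\ll_C e^{\omega_v(J)-\omega_v(I)}$, and the claim follows.

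For (ii), we first prove
\begin{equation}\label{E:submod}
h(V_1\cap V_2)+h(V_1+V_2)\le h(V_1)+h(V_2)+O(1).
\end{equation}
Choose decomposable multivectors over $K$ such that $\xi_0$, $\xi_0\wedge\xi_1$, $\xi_0\wedge\xi_2$ and $\xi_0\wedge\xi_1\wedge\xi_2$ represent $V_1\cap V_2$, $V_1$, $V_2$ and $V_1+V_2$. Fix a place $v$, let $\zeta_i$ be the image of $\xi_i$ under $g_v$, and let $\|\cdot\|$ be the weighted maximum in \eqref{E:height}. Suppose that $\|\zeta_0\|$ is attained at $I_0$. By adding combinations of the factors of $\zeta_0$, we can arrange that the factors of $\zeta_1$ and $\zeta_2$ have zero coordinates in $I_0$. This does not change the four products above. Looking at the coordinates indexed by sets containing $I_0$ now gives $\|\zeta_0\wedge\zeta_i\|\ge\|\zeta_0\|\|\zeta_i\|$ for $i=1,2$. Hence
$$
\|\zeta_0\|\,\|\zeta_0\wedge\zeta_1\wedge\zeta_2\|\le C_v\|\zeta_0\|^2\|\zeta_1\|\|\zeta_2\|\le C_v\|\zeta_0\wedge\zeta_1\|\,\|\zeta_0\wedge\zeta_2\|,
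$$
where $C_v=3^d$ for Archimedean $v$ and $C_v=1$ otherwise. Summing over $v$ proves \eqref{E:submod}. Now apply \eqref{E:submod} to $W\cap W_i$ and $W_{i-1}$, and sum over $i$.
\end{proof}

Suppose now that $g(x)=(g_v(x_v))_{v\in S}$, where each $g_v$ is a $K_v$-analytic map from a neighborhood of $Z_v$ to $\mathrm{GL}_d(E_v)$. We call $g$ an \textsl{analytic family on $Z$}, and write
$$
h_\omega(W;x)=h_\omega(W;g(x)),\qquad h_\omega(W;B)=\sup_{x\in B}h_\omega(W;x).
$$
Fix a $K_v$-basis of $E_v$. The spaces $\cF_v$ \textsl{attached to $g$} are spanned by the coordinates, in this basis, of all minors of $g_v$.

\begin{lemma}\label{L:witness}
Let $B\subseteq Z$ be a small ball. The following hold with constants independent of $\omega$, $W$ and $B$.
\begin{enumerate}
\item[(i)] For all $\omega$ and $W\ne0$ there are $\phi_v\in\cF_v$, $v\in S$, not identically zero on $B$, such that for all $x\in B$,
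$$
h_\omega(W;x)\ge h_\omega(W;B)+\sum_{v\in S}\nu_v\log\frac{|\phi_v(x)|}{\|\phi_v\|_B}-O(1).
$$
\item[(ii)] If $B'\subseteq B$ and $\rho(B')\le\rho(B)$, then
$$h_\omega(W;B')\ge h_\omega(W;B)-O\bigl(1+\log(\rho(B)/\rho(B'))\bigr).$$
\item[(iii)] Given at most $d$ pairs $(\omega,W)$, there is $x\in B$ with $h_\omega(W;x)\ge h_\omega(W;B)-O(1)$ for all of them.
\end{enumerate}
\end{lemma}

We call the functions in (i) \textsl{witnesses} for $(\omega,W)$ on $B$.

\begin{proof}
Since $B$ is a product, the supremum of \eqref{E:height} may be taken at each place separately. At $v\in S$ choose a set $I$ attaining it, and let $\phi_v$ be the $K_v$-coordinate of $(\bigwedge^rg_v\,\xi)_I$ with the largest supremum on $B$. This gives (i). Parts (ii) and (iii) follow from (i) and Lemma \ref{L:analytic}(iii),(iv).
\end{proof}

\section{Keeping Analytic Functions Large}\label{S:large}

Throughout this section the parameter $\beta$ is fixed. We begin with a single polynomial.

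\begin{lemma}\label{L:one}
For every $D$ there is $\gamma_0>0$ with the following property. If $B$ is the current ball and $P$ is a polynomial of degree at most $D$ on one factor $K_v^{m_v}$, then Alice can force a ball $B'$ with $\rho(B')\ge\gamma_0\rho(B)$ and $\inf_{B'}|P|\ge\gamma_0\|P\|_B$.
\end{lemma}

\begin{proof}
Alice plays in the factor $K_v^{m_v}$ only. We use induction on $D$, constant polynomials being trivial. After an affine similarity, $B_v$ is the unit ball and $\rho(B)\asymp1$. After multiplication by a scalar, $P$ lies in a fixed compact set of nonzero polynomials. A strategy that works for $P$ also works for all nearby polynomials, with the constant divided by $3$. It therefore suffices to treat one nonconstant $P$, allowing the constants to depend on $P$.

Suppose that some $\partial P/\partial x_i$ is not the zero polynomial. By induction, Alice forces a ball of radius $\gg1$ on which $|\partial P/\partial x_i|\ge c>0$. She waits for a ball of radius $\rho\in[\beta\rho_1,\rho_1]$, where $\rho_1$ is a small constant. Let $\ell$ be the affine Taylor approximation to $P$ at its center, so that $|P-\ell|\le C\rho^2$ on the ball. She names the hyperplane $\{\ell=0\}$. On Bob's next ball $|\ell|\ge c\beta\rho$, and so $|P|\ge c\beta\rho/2$ provided that $C\rho_1\le c\beta/2$.

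Otherwise $K_v=\FF((\pi))$ has characteristic $p$, and $P$ is a polynomial in the $x_i^p$. Since $1,\pi,\dots,\pi^{p-1}$ is a basis of $K_v$ over its subfield of $p$th powers, we have $P=\sum_{j=0}^{p-1}\pi^jQ_j^p$ with $\deg Q_j\le D/p$. At any point of $K_v^{m_v}$, the nonzero summands have valuations that are distinct modulo $p$. Thus $|P|=\max_j|\pi|^j|Q_j|^p$, and it remains to apply the induction hypothesis to a nonzero $Q_j$.
\end{proof}

Now let $Z$ and $\cF_v$ be as in Section \ref{SS:analytic}. Alice can deal with a fixed proportion of any collection of functions at once.

\begin{lemma}\label{L:many}
There are $\theta,\gamma\in(0,1/2]$ with the following property. Suppose that the current ball $B\subseteq Z$ is small. Let $(\phi_i)$ be a countable family in $\bigcup_v\cF_v$, whose members carry positive masses with finite sum. Then Alice can force a ball $B'$ with $\gamma\rho(B)\le\rho(B')\le\rho(B)/2$ such that the members satisfying
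\begin{equation}\label{E:served}
\inf_{B'}|\phi_i|\ge\gamma\|\phi_i\|_B
\end{equation}
carry at least a proportion $\theta$ of the mass.
\end{lemma}

\begin{proof}
If the family is empty, Alice waits. Otherwise, at the cost of a factor $|S|$ in $\theta$, we may assume that all $\phi_i$ lie in one space $\cF_v$, and that the total mass is $1$. Take $D$ from Lemma \ref{L:analytic} and $\gamma_0$ from Lemma \ref{L:one}. Rescale $B_v$ to the unit ball. Let $\cP$ be the space of polynomials of degree at most $D$, with the supremum norm on that ball, and let $M=\dim\cP$.

We claim that for some $\delta>0$, every subset $Y$ of the unit ball has one of these properties:
\begin{enumerate}
\item[(a)] some nonzero $Q\in\cP$ satisfies $|Q|<\gamma_0\|Q\|$ on $Y$;
\item[(b)] there are $y_1,\dots,y_M\in Y$ with $\max_j|P(y_j)|\ge\delta\|P\|$ for all $P\in\cP$.
\end{enumerate}
If not, choose sets $Y_k$ violating (a), and violating (b) with $\delta=1/k$. A subsequence of their closures converges in the Hausdorff metric to a compact set on which no nonzero $Q\in\cP$ vanishes identically. The evaluations at some $M$ points of this set form a basis of the dual of $\cP$. Nearby points of $Y_k$ then satisfy (b) with $\delta$ independent of $k$, a contradiction.

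Let $P_i\in\cP$ be the Taylor polynomial of $\phi_i$ at the center. Let $Y$ be the set of points $y$ of the unit ball for which the indices with $|P_i(y)|\ge\delta\|P_i\|$ have total mass less than $1/M$. Property (b) would make the total mass less than $1$, so (a) holds. Applying Lemma \ref{L:one} to $Q$, Alice forces a ball whose $v$-component misses $Y$. She then waits for a ball $B'$ with radius in $[\beta\gamma_1\rho(B),\gamma_1\rho(B)]$. Here the constant $\gamma_1\le\min\{\gamma_0,1/2\}$ is so small that every $P\in\cP$ varies by at most $\delta\|P\|/2$ on such a ball.

The center of $B'_v$ is not in $Y$. So for indices of total mass at least $1/M$, we have $|P_i|\ge\delta\|P_i\|/2$ on $B'$. As $B$ is small, Lemma \ref{L:analytic}(ii) gives $|\phi_i|\ge\delta\|\phi_i\|_B/4$ on $B'$ for these indices.
\end{proof}

We call one application of Lemma \ref{L:many} a \textsl{round}. Starting from a small ball $B_0\subseteq Z$, round $j\ge0$ leads from $B_j$ to $B_{j+1}$. At the beginning of each round we may hand Alice countably many \textsl{requests} $(\phi,s)$, where $\phi\in\bigcup_v\cF_v$ and $s>0$. They may depend on the play so far.

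\begin{proposition}\label{P:requests}
There are $a,\varepsilon>0$, independent of $B_0$, and a strategy for Alice with the following property. Suppose that in each of the rounds $0,\dots,j-1$ the new requests satisfy
\begin{equation}\label{E:budget}
\sum_{(\phi,s)}e^{-as}\le\varepsilon.
\end{equation}
Then every request $(\phi,s)$ made in a round $i<j$ satisfies $\|\phi\|_{B_j}\ge e^{-s}\|\phi\|_{B_i}$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:analytic}(iii) there is a constant $L$ with $e^{-L}\le\gamma$ such that always $\|\phi\|_{B_{k+1}}\ge e^{-L}\|\phi\|_{B_k}$. Choose $a>0$ with $e^{aL}(1-\theta)\le1-\theta/2$, and put $\varepsilon=e^{-aL}\theta/2$.

A request is \textsl{pending} from the round in which it is made, up to and including the first round in which it satisfies \eqref{E:served}. In round $k$, Alice gives a pending request made in round $i$ the mass
$$
\exp\bigl(a(L(k-i+1)-s)\bigr),
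$$
and applies Lemma \ref{L:many}. Let $\Phi_k$ be the total mass. As long as \eqref{E:budget} holds, we have $\Phi_0\le\theta/2$ and $\Phi_{k+1}\le(1-\theta/2)\Phi_k+\theta/2$. Hence $\Phi_k\le1$ for $k<j$.

Consider a request made in round $i<j$, and let $k$ be the last round before $j$ in which it is pending. Its mass in that round is at most $1$, so $L(k-i+1)\le s$. Either $k=j-1$, or \eqref{E:served} holds in round $k$. In both cases
$$
\|\phi\|_{B_j}\ge e^{-L}\|\phi\|_{B_k}\ge e^{-L(k-i+1)}\|\phi\|_{B_i}\ge e^{-s}\|\phi\|_{B_i}. \qedhere
$$
\end{proof}

\section{The Global Estimate}\label{S:global}

In this section we put the situations of Theorems \ref{T:global} and \ref{T:poly} into a common form. Condition (R1) below is the global estimate. Condition (R2) says that $e^{-\kappa t}$ is the scale corresponding to time $t$, and (R3) says that one row behaves like a derivative of another.

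\begin{definition}
Let $g$ be an analytic family on $Z$, and let $\bc$ be balanced. The pair $(g,\bc)$ is \textsl{regular on $Z$} if there are $\mu,\kappa>0$, a place $w\in S$ and an integer $b\ge1$ such that:
\begin{enumerate}
\item[(R1)] For every ball $B\subseteq Z$ there is $C_B$ with $h_{t\bc}(W;B)\ge\mu t-C_B$ for all $t\ge0$ and all proper $W$.
\item[(R2)] One has $|h_{t\bc}(W;x)-h_{t\bc}(W;x')|\ll1$ whenever $t\ge 0$, $x,x'\in Z$ and $\|x-x'\|\le e^{-\kappa t}$.
\item[(R3)] One has $c_{w,0}-c_{w,1}=b\kappa$. Moreover, if $I\subseteq\{2,\dots,n\}$, $r=|I|+1$, $\xi\in\bigwedge^rK^d$ and $\zeta=\bigwedge^rg_w\,\xi$, then for all small balls $B\subseteq Z$,
$$
\|\zeta_{\{1\}\cup I}\|_B\ll\rho(B)^{-b}\,\|\zeta_{\{0\}\cup I}\|_B .
$$
\end{enumerate}
\end{definition}

\subsection{Nondegenerate manifolds}

\begin{proposition}\label{P:manifold}
In the setting of Theorem \ref{T:global}, Alice can force a ball $Z$ carrying a regular pair $(g,\bc)$ such that
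\begin{equation}\label{E:same}
h_{t\bc}(W;g(x))=h_{t\bc}(W;u_{f(x)})+O(1)
\end{equation}
for all $x\in Z$, $t\ge0$ and $W$.
\end{proposition}

\begin{proof}
\textsl{Choice of $Z$ and $g$.} Apply Lemma \ref{L:analytic} on Bob's first ball to the spans of $1,f_{v,1},\dots,f_{v,n}$, obtaining $D$. Alice waits for a ball $B^*$ that is small for this application, and also small for Lemma \ref{L:many} applied to the spans of the $\partial_\alpha f_{v,i}$ with $|\alpha|\le D$.

Let $b_{v,i}$ be the least positive order of a Hasse derivative of $f_{v,i}$ that is not identically zero on $B^*$. By nondegeneracy and Lemma \ref{L:analytic}(i), applied to $f_{v,i}-f_{v,i}(x)$, we have $b_{v,i}\le D$. Put
$$
\kappa=\max_{v\in S,\ 1\le i\le n}\frac{c_{v,0}-c_{v,i}}{b_{v,i}} .
$$
This is positive because
$$
\sum_{v\in S}\nu_v\Bigl(c_{v,0}-\min_{i\ge1}c_{v,i}\Bigr)=\mu(\{0\})+\mu(\{1,\dots,n\})>0 .
$$
After renumbering the coordinates $1,\dots,n$, the maximum is attained at a pair $(w,1)$. Put $b=b_{w,1}$, and choose $\alpha$ with $|\alpha|=b$ and $\partial_\alpha f_{w,1}\not\equiv0$ on $B^*$. By Lemma \ref{L:many}, Alice can force a ball $Z\subseteq B^*$ on which $\partial_\alpha f_{w,1}$ has no zero.

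Let $z(x)$ be the identity matrix with row $1$ replaced by
$$
\frac{1}{\partial_\alpha f_{w,1}(x)}\bigl(0,\partial_\alpha f_{w,1}(x),\dots,\partial_\alpha f_{w,n}(x)\bigr).
$$
Define $g(x)$ by multiplying the $w$-component of $u_{f(x)}$ on the left by $z(x)$. If $\partial_\alpha f_{w,i}\not\equiv0$ on $Z$, then $b_{w,i}\le b$. In that case $c_{w,0}-c_{w,i}\le b\kappa=c_{w,0}-c_{w,1}$, that is, $c_{w,i}\ge c_{w,1}$. So Lemma \ref{L:height}(i) applies to $z(x)$ and to its inverse with $\omega=t\bc$, and \eqref{E:same} follows. We may therefore check (R1) and (R2) for $u_f$.

\textsl{Proof of} (R1). Let $\xi$ be a Pl\"ucker vector of $W$, and fix $J$ with $\xi_J\ne0$. For $I\subseteq\{1,\dots,n\}$ with $|I|=r-1$,
\begin{equation}\label{E:coordinate}
({\textstyle\bigwedge^r}u_{f_v}\,\xi)_{\{0\}\cup I}=\xi_{\{0\}\cup I}+\sum_{j\ge1,\ j\notin I}\pm\,\xi_{\{j\}\cup I}\,f_{v,j}.
\end{equation}
Put $J_v=J$ if $v\notin S$ or $0\in J$. Otherwise let $J_v$ be obtained from $J$ by replacing with $0$ an index $j$ that minimizes $c_{v,j}$. For $v\in S$, the number $\pm\xi_J$ is one of the coefficients in \eqref{E:coordinate} for the coordinate $J_v$. By nondegeneracy, the supremum of that coordinate over $B$ is $\gg_B|\xi_J|_v$. Keeping only the coordinate $J_v$ at each place, we obtain
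$$
h_{t\bc}(W;B)\ge t\sum_v\nu_vc_v(J_v)+\sum_v\nu_v\log|\xi_J|_v-C_B=\mu(J)t-C_B .
$$
So (R1) holds with $\mu=\min_J\mu(J)$.

\textsl{Proof of} (R2). By Taylor's formula, $|f_{v,i}(x)-f_{v,i}(x')|\ll\|x-x'\|^{b_{v,i}}$ on $Z$. If $\|x-x'\|\le e^{-\kappa t}$, this is $\ll e^{(c_{v,i}-c_{v,0})t}$. Apply Lemma \ref{L:height}(i) to $u_{f(x)-f(x')}$ and its inverse.

\textsl{Proof of} (R3). For $I\subseteq\{2,\dots,n\}$, the function $\zeta_{\{0\}\cup I}$ is given by \eqref{E:coordinate} with $v=w$. By the definition of row $1$,
$$
\zeta_{\{1\}\cup I}=\frac{\partial_\alpha\zeta_{\{0\}\cup I}}{\partial_\alpha f_{w,1}} .
$$
The required inequality follows from Lemma \ref{L:analytic}(i).
\end{proof}

\subsection{Values of polynomials}\label{SS:polys}
In the setting of Theorem \ref{T:poly}, take $K=\QQ$ and $S=\{v_1,\dots,v_s\}$. Identify $\QQ^d$ with the space of polynomials $P=q_0+\dots+q_nT^n$. For $v\in S$, let $E_v$ be a finite Galois extension of $\QQ_v$ containing all $F_\sigma$ with $v_\sigma=v$. Composing the coordinates $x_\sigma$ with the $\QQ_v$-embeddings $F_\sigma\to E_v$ gives $m=m_v$ functions $z_1,\dots,z_m$ of $x_v\in\QQ_v^m$. By the independence of embeddings, they form an $E_v$-basis of the space of $\QQ_v$-linear maps $\QQ_v^m\to E_v$. Each inherits an exponent $\tau_\sigma$, and we number them so that these exponents are $\tau_{v,1}\ge\dots\ge\tau_{v,m}$.

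Let $g_v$ be the matrix whose rows are the linear forms
$$
P(z_1),\quad P'(z_1),\quad P(z_2),\ \dots,\ P(z_m),\quad q_{m+1},\ \dots,\ q_n .
$$
Define $\bc$ by giving the row $P(z_j)$ the value $\tau_{v,j}$ and all other rows, at all places, the value $0$, and then subtracting $1$ from every $c_{\infty,i}$. This family is balanced.

\begin{proposition}\label{P:polys}
Alice can force a ball $Z$ on which this pair $(g,\bc)$ is regular.
\end{proposition}

\begin{proof}
The determinant of $g_v$ is a confluent Vandermonde determinant, so it is a nonzero $E_v$-valued polynomial in $x_v$. Applying Lemma \ref{L:one} to one of its nonzero $\QQ_v$-coordinates, for each $v$ in turn, Alice forces a ball $Z$ on which every $g_v$ is invertible.

For (R1), let $W$ be proper of dimension $r$. Fix $v\in S$ and put $k=\min\{r,m_v\}$. For $|I|=r-k$, let $\Delta_I(x)$ be the pairing of $\xi$ with the wedge product of the forms $P(z_1),\dots,P(z_k)$ and $q_i$, $i\in I$. Each $q_i$ is a combination of the rows of $g_v(x)$ with bounded coefficients. So $\Delta_I(x)$ is a bounded combination of those coordinates of $\bigwedge^rg_v\,\xi$ that involve all the rows $P(z_1),\dots,P(z_k)$. On the other hand, in alternating notation,
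$$
\Delta_I=\sum_{j_1,\dots,j_k}\xi_{j_1,\dots,j_k,I}\;z_1^{j_1}\cdots z_k^{j_k}.
$$
The monomials are linearly independent over $E_v$ on every ball $B$, so $\max_I\|\Delta_I\|_B\gg_B\max_J|\xi_J|_v$. By the product formula, $h_{t\bc}(W;B)\ge\mu_rt-C_B$, where
$$
\mu_r=\sum_{v\in S}\ \sum_{j\le\min\{r,m_v\}}\tau_{v,j}-r\ \ge\ \frac rn(n+1)-r\ \ge\ \frac1n .
$$
Here we used the ordering of the $\tau_{v,j}$ and the inequalities $r,m_v\le n$.

Let $\kappa=\max_\sigma\tau_\sigma$, let $w$ be a place with $\tau_{w,1}=\kappa$, and let $b=1$. We have $|c_{v,i}-c_{v,j}|\le\kappa$ for all $v,i,j$, and $g_v(x')g_v(x)^{-1}$ differs from the identity by $O(\|x-x'\|)$. So Lemma \ref{L:height}(i) gives (R2). For (R3), we have $c_{w,0}-c_{w,1}=\kappa$ and $\zeta_{\{1\}\cup I}=\partial\zeta_{\{0\}\cup I}/\partial z_1$. The operator $\partial/\partial z_1$ is a fixed $E_w$-linear combination of the partial derivatives on $\QQ_w^{m_w}$. So (R3) follows from Lemma \ref{L:analytic}(i).
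\end{proof}

\section{The Local Estimate}\label{S:local}

Let $(g,\bc)$ be regular on $Z$. For $k,\ell\ge0$, let $h_t^{k,\ell}$ be the height $h_\omega$ with $\omega_v=tc_v$ for $v\ne w$ and
$$
\omega_{w,i}=tc_{w,i}-k\,1_{i=0}+\ell\,1_{i=1}+\frac{k-\ell}{d}.
$$
This deformation changes $\omega_w(I)$, for $|I|=r$, by
\begin{equation}\label{E:change}
-k\Bigl(1_{0\in I}-\frac rd\Bigr)+\ell\Bigl(1_{1\in I}-\frac rd\Bigr).
\end{equation}
Since $\nu_w\le2$ and $\bc$ is balanced, it follows that on $Z$,
\begin{equation}\label{E:trivial}
|h_t^{k,\ell}(W;x)-h_{t\bc}(W;x)|\le2(k+\ell),\qquad h_t^{k,\ell}(K^d;x)=O(1).
\end{equation}

\begin{proposition}\label{P:local}
There is a constant $C_1$ with the following property. Let $N=k+\ell$, and let $B\subseteq Z$ be a small ball with $\rho(B)\ge e^{-\kappa t+3N}$. Then every proper $W$ satisfies
$$
\min\bigl\{h_t^{k+N,\ell}(W;B),\ h_t^{k,\ell+N}(W;B)\bigr\}\le h_t^{k,\ell}(W;B)-\frac Nd+C_1 .
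$$
\end{proposition}

\begin{proof}
By Lemma \ref{L:witness}(iii), there is $x\in B$ at which both heights on the left are within $O(1)$ of their suprema. Let $\omega$ be the family defining $h_t^{k,\ell}$, let $r=\dim W$, and put $\zeta=\bigwedge^rg_w\,\xi$. Define
$$
\Omega=\max_Ie^{\omega_w(I)}\|\zeta_I\|_B,\qquad
A_{ij}=\max\bigl\{e^{\omega_w(I)}|\zeta_I(x)|:\ 1_{0\in I}=i,\ 1_{1\in I}=j\bigr\}
$$
for $i,j\in\{0,1\}$, an empty maximum being $0$. Thus $A_{ij}\le\Omega$. Since $\omega_{w,1}-\omega_{w,0}=-b\kappa t+N$, condition (R3) gives
\begin{equation}\label{E:A01}
A_{01}\ll\bigl(\rho(B)e^{\kappa t}\bigr)^{-b}e^{N}\Omega\le e^{-2N}\Omega .
\end{equation}

Suppose that $I$ contains neither $0$ nor $1$, and that $J$ contains both. As $\zeta(x)$ is decomposable, it satisfies the Pl\"ucker relation
$$
\zeta_I\zeta_J=\sum_{i\in I\setminus J}\pm\,\zeta_{(I\setminus\{i\})\cup\{0\}}\ \zeta_{(J\setminus\{0\})\cup\{i\}} .
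$$
In each term, the first index set contains $0$ but not $1$, and the second contains $1$ but not $0$. The values of $\omega_w$ on these two sets add up to $\omega_w(I)+\omega_w(J)$. Hence $A_{00}A_{11}\le dA_{10}A_{01}$, and by \eqref{E:A01},
$$
\min\{A_{00},A_{11}\}\ll e^{-N}\Omega .
$$

Suppose that $A_{00}\ll e^{-N}\Omega$. By \eqref{E:change}, the weighted maximum at $w$ occurring in $h_t^{k+N,\ell}(W;x)$ is
$$
e^{rN/d}\max\{A_{00},\,A_{01},\,e^{-N}A_{10},\,e^{-N}A_{11}\}\ll e^{-(d-r)N/d}\,\Omega .
$$
Suppose instead that $A_{11}\ll e^{-N}\Omega$. Then the one occurring in $h_t^{k,\ell+N}(W;x)$ is
$$
e^{-rN/d}\max\{A_{00},\,A_{10},\,e^{N}A_{01},\,e^{N}A_{11}\}\ll e^{-rN/d}\,\Omega .
$$
As $1\le r\le d-1$, both bounds are $\ll e^{-N/d}\Omega$. At the places $v\ne w$ nothing is deformed, and the value at $x$ is at most the supremum over $B$. The proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{T:main}, \ref{T:poly} and \ref{T:global}}\label{S:proofs}

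\subsection{The winning strategy}

\begin{proposition}\label{P:win}
Let $(g,\bc)$ be regular on $Z$, and suppose that the game has reached $Z$. Then Alice has a strategy such that, unless she wins by default, the outcome $x_*$ satisfies
$$
\inf_{t\ge0}\ \inf_{W\ \mathrm{proper}}h_{t\bc}(W;x_*)>-\infty .
$$
\end{proposition}

\begin{proof}
Alice waits for a small ball $B_0\subseteq Z$. She then plays in rounds according to Proposition \ref{P:requests}, using the spaces attached to $g$. Write $\rho_j=\rho(B_j)$ and $\eta=1/(8d^2|S|)$. Let $N_0\ge C_{B_0}$ be a large positive integer, to be fixed in Step 3. No constant in Steps 2 and 3 depends on $N_0$.

\medskip
\textsl{Step 1: The requests.} A \textsl{test} is a triple $A=(t,k,\ell)$ of nonnegative integers whose \textsl{size} $N=k+\ell$ satisfies
$$
N_0\le N\le\mu t/3 .
$$
Write $h_A=h_t^{k,\ell}$. By (R1) and \eqref{E:trivial}, every proper $W$ satisfies
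\begin{equation}\label{E:start}
h_A(W;B_0)\ge\mu t-C_{B_0}-2N\ge0 .
\end{equation}
Let $j(t)$ be the least $j$ with $\rho_j\le e^{-\kappa t}$.

Each test has a \textsl{flag}, which is a chain of proper subspaces, initially empty. At the beginning of each round $j<j(t)$, we enlarge the flag to a chain that is maximal among chains of proper subspaces with $h_A(W;B_j)<0$. This makes sense because $h_A(W;B_j)$ does not increase with $j$. For each new member, we choose witnesses $\phi_v$ for its height $h_A$ on $B_j$, and make the requests $(\phi_v,\eta N)$, $v\in S$.

\medskip
\textsl{Step 2: A lower bound for all subspaces.} We claim that if \eqref{E:budget} holds in all rounds before $j$, then every test with $j\le j(t)$ satisfies
\begin{equation}\label{E:invariant}
h_A(W;B_j)\ge-\frac{N}{4d}-C_2\qquad\text{for all proper }W,
\end{equation}
where $C_2$ is a constant. For $j=0$ this is \eqref{E:start}. For $j\ge1$, take the flag as it stands in round $j-1$ and adjoin $0$ and $K^d$, obtaining $0=W_0\subsetneq\dots\subsetneq W_s=K^d$. We first show that every subspace $V$ comparable with all the $W_i$ satisfies
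\begin{equation}\label{E:comparable}
h_A(V;B_j)\ge-2|S|\eta N-O(1).
\end{equation}

For $V=0$ this is trivial, and for $V=K^d$ it follows from \eqref{E:trivial}. If $V$ is proper and not in the flag, then maximality gives $h_A(V;B_{j-1})\ge0$, and we apply Lemma \ref{L:witness}(ii). Finally, suppose that $V$ entered the flag in round $j'<j$. Then $j'\ge1$ by \eqref{E:start}. Maximality in round $j'-1$ gives $h_A(V;B_{j'-1})\ge0$, so $h_A(V;B_{j'})\ge-O(1)$. By Proposition \ref{P:requests}, the witnesses of $V$ satisfy $\|\phi_v\|_{B_j}\ge e^{-\eta N}\|\phi_v\|_{B_{j'}}$. Now Lemma \ref{L:witness}(i) gives \eqref{E:comparable}.

Given a proper $W$, put $V_i=W_{i-1}+(W\cap W_i)$ for $1\le i\le s$. These subspaces satisfy \eqref{E:comparable}, and there are at most $d$ of them. By Lemma \ref{L:witness}(iii) there is $x\in B_j$ with $h_A(V_i;x)\ge-2|S|\eta N-O(1)$ for all $i$. Also $h_A(W_{i-1};x)\le0$ for $1\le i\le s$. So Lemma \ref{L:height}(ii) gives $h_A(W;x)\ge-2d|S|\eta N-O(1)$, which proves \eqref{E:invariant}.

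\medskip
\textsl{Step 3: The requests satisfy \eqref{E:budget}.} We argue by induction on the round $j$. Suppose that a test $(t,k,\ell)$ of size $N$ makes a request in round $j$. Then $\rho_j>e^{-\kappa t}$, and $h_t^{k,\ell}(W;B_j)<0$ for some proper $W$.

Assume that both $\mu t\ge6N$ and $\rho_j\ge e^{-\kappa t+3N}$. Then $(t,k+N,\ell)$ and $(t,k,\ell+N)$ are tests of size $2N$. By the induction hypothesis, \eqref{E:invariant} applies to both. Comparing with Proposition \ref{P:local}, we get
$$
-\frac{N}{2d}-C_2\le-\frac Nd+C_1 .
$$
This is impossible if $N_0>2d(C_1+C_2)$. Therefore
$$
t<\frac{6N}{\mu}\qquad\text{or}\qquad \log\frac1{\rho_j}<\kappa t<\log\frac1{\rho_j}+3N .
$$
For given $N$, this leaves $O(N)$ values of $t$ and $N+1$ pairs $(k,\ell)$. Each test makes at most $d|S|$ requests. So the sum in \eqref{E:budget} for round $j$ is
$$
\ll\sum_{N\ge N_0}N^2e^{-a\eta N},
$$
uniformly in $j$. It is at most $\varepsilon$ once $N_0$ is large enough. This fixes $N_0$ and completes the induction.

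\medskip
\textsl{Step 4: Conclusion.} Let $t\ge3N_0/\mu$ be an integer. Apply \eqref{E:invariant} to the test $(t,N_0,0)$ with $j=j(t)$. By \eqref{E:trivial}, every proper $W$ satisfies $h_{t\bc}(W;B_{j(t)})\ge-3N_0-C_2$. The ball $B_{j(t)}$ contains $x_*$ and has radius at most $e^{-\kappa t}$. Comparing its points with its center by (R2), we get
$$
h_{t\bc}(W;x_*)\ge-3N_0-O(1).
$$
Since $|h_{t\bc}-h_{t'\bc}|\ll|t-t'|$, a uniform lower bound follows for all real $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}]
Combine Propositions \ref{P:manifold} and \ref{P:win}.
\end{proof}

\subsection{Deduction of the Diophantine statements}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $F=\QQ_p$ take
$$
K=\QQ,\quad S=\{p\},\quad c_p=(0,-1-r_1,\dots,-1-r_n),\quad c_\infty=(1,\dots,1).
$$
For $F=\FF((X^{-1}))$ take
$$
K=\FF(X),\quad S=\{\infty\},\quad c_\infty=(1,-r_1,\dots,-r_n).
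$$
All other $c_v$ are zero. In both cases, $\mu(J)=1-\sum_{j\in J\setminus\{0\}}r_j$ if $0\in J$, and $\mu(J)=1-\sum_{j\in J}r_j+\max_{j\in J}r_j$ otherwise. So $\bc$ is admissible. By Theorem \ref{T:global}, it suffices to show that $y\in\Bad_F(\br)$ whenever there is $\delta\in(0,1)$ with $h_{t\bc}(W;u_y)\ge\log\delta$ for all $t\ge0$ and all proper $W$.

Given an integral $\bq\ne0$, let $W=\{z:\sum_iq_iz_i=0\}$. Up to sign, the Pl\"ucker coordinate of $W$ omitting the index $i$ is $q_i$. After applying $u_y$ it becomes $q_0$ for $i=0$, and $q_0y_i-q_i$ for $i\ge1$. Choose $t\geq 0$ with $e^{-t}\|\bq\|=\delta/2$. As $\bc$ is balanced and $\bq$ is integral, \eqref{E:height} gives, in the two cases respectively,
$$
\delta\le\frac\delta2\max_i\bigl\{1,\ e^{(1+r_i)t}|q_0y_i-q_i|_p\bigr\},
\qquad
\delta\le\max_i\Bigl\{\frac\delta2,\ e^{r_it}|q_0y_i-q_i|\Bigr\}.
$$
Since $e^t=2\|\bq\|/\delta$, these imply \eqref{E:badp} and \eqref{E:badff}.
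\end{proof}

Corollary \ref{C:main} now follows from Lemma \ref{L:HAW}.

\begin{proof}[Proof of Theorem \ref{T:poly}]
Let $(g,\bc)$ be as in Section \ref{SS:polys}. By Propositions \ref{P:polys} and \ref{P:win}, Alice can ensure that the heights at the outcome $x$ are bounded below. Apply this to the line spanned by a nonzero $P\in\ZZ[T]$ of degree at most $n$. We obtain, for all $t\ge0$,
$$
1\ll_x e^{-t}\max_{v_\sigma=\infty}\bigl\{H(P),\,e^{\tau_\sigma t}|P(x_\sigma)|\bigr\}\prod_{p\in S\setminus\{\infty\}}\ \max_{v_\sigma=p}\bigl\{1,\,e^{\tau_\sigma t}|P(x_\sigma)|\bigr\},
$$
where the first maximum is $H(P)$ if $\infty\notin S$. Take $e^t=MH(P)$ with $M\ge1$. If $H(P)^{\tau_\sigma-\epsilon_\sigma}|P(x_\sigma)|\le M^{-n-1}$ for every $\sigma$, then the right-hand side is at most $1/M$. This is impossible when $M$ is large in terms of $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:alg}]
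By Theorem \ref{T:poly} and Lemma \ref{L:HAW}, there is an HAW set of $x\in\ZZ_p$ such that for every $n$,
\begin{equation}\label{E:polybad}
|P(x)|_p\gg_{x,n}H(P)^{-n-1}\qquad(0\ne P\in\ZZ[T],\ \deg P\le n).
\end{equation}
Such an $x$ is transcendental. If $P$ is the minimal polynomial of $\alpha$ over $\ZZ$ and $|x-\alpha|_p\le1$, then $|P(x)|_p\le|x-\alpha|_p$. This proves the lower bound.

For the upper bound, let $k\geq 1$, and let $\Lambda_k$ be the lattice of integer polynomials of degree at most $n$ with $|P(x)|_p\le p^{-k}$. It has index $p^k$, and its first minimum is $\gg p^{k/(n+1)}$ by \eqref{E:polybad}. By Minkowski's second theorem, it has a basis of polynomials of height $\ll p^{k/(n+1)}$. It also contains $T-a$ for any integer $a\equiv x\pmod{p^k}$, so some basis element $P$ has $|P'(x)|_p=1$. By Hensel's lemma, $P$ has a root $\alpha\in\ZZ_p$ with
$$
0<|x-\alpha|_p\le p^{-k}\ll H(P)^{-n-1}\ll H(\alpha)^{-n-1}.
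$$
Letting $k\to\infty$ gives infinitely many such $\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A. G. Abercrombie, \emph{Badly approximable $p$-adic integers}, Proc. Indian Acad. Sci. Math. Sci. \textbf{105} (1995), 123--134.

\bibitem{BPV} D. Badziahin, A. Pollington and S. Velani, \emph{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. (2) \textbf{174} (2011), 1837--1883.

\bibitem{BV} D. Badziahin and S. Velani, \emph{Badly approximable points on planar curves and a problem of Davenport}, Math. Ann. \textbf{359} (2014), 969--1023.

\bibitem{Be} V. Beresnevich, \emph{Badly approximable points on manifolds}, Invent. Math. \textbf{202} (2015), 1199--1240.

\bibitem{BDGW} V. Beresnevich, S. Datta, A. Ghosh and B. Ward, \emph{Bad is null}, arXiv:2307.10109.

\bibitem{BNY21} V. Beresnevich, E. Nesharim and L. Yang, \emph{$\mathbf{Bad}(\mathbf w)$ is hyperplane absolute winning}, Geom. Funct. Anal. \textbf{31} (2021), 1--33.

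\bibitem{BNY22} V. Beresnevich, E. Nesharim and L. Yang, \emph{Winning property of badly approximable points on curves}, Duke Math. J. \textbf{171} (2022), 2841--2880.

\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 319--339.

\bibitem{DS} S. Datta and L. Shao, \emph{Hyperplane winning for bad in manifolds}, arXiv:2610.12037.

\bibitem{Da} H. Davenport, \emph{A note on Diophantine approximation II}, Mathematika \textbf{11} (1964), 50--58.

\bibitem{EGL} M. Einsiedler, A. Ghosh and B. Lytle, \emph{Badly approximable vectors, $C^1$ curves and number fields}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1851--1864.

\bibitem{FKMS} L. Fishman, D. Kleinbock, K. Merrill and D. Simmons, \emph{Intrinsic Diophantine approximation on manifolds: general theory}, Trans. Amer. Math. Soc. \textbf{370} (2018), 577--599.

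\bibitem{FSU} L. Fishman, D. Simmons and M. Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. \textbf{254} (2018), no. 1215.

\bibitem{Gh} A. Ghosh, \emph{Metric Diophantine approximation over a local field of positive characteristic}, J. Number Theory \textbf{124} (2007), 454--469.

\bibitem{KL} D. Kleinbock and T. Ly, \emph{Badly approximable $S$-numbers and absolute Schmidt games}, J. Number Theory \textbf{164} (2016), 13--42.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) \textbf{148} (1998), 339--360.

\bibitem{KT} D. Kleinbock and G. Tomanov, \emph{Flows on $S$-arithmetic homogeneous spaces and applications to metric Diophantine approximation}, Comment. Math. Helv. \textbf{82} (2007), 519--581.

\bibitem{KTV} S. Kristensen, R. Thorn and S. Velani, \emph{Diophantine approximation and badly approximable sets}, Adv. Math. \textbf{203} (2006), 132--169.

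\bibitem{RT} D. Roy and J. L. Thunder, \emph{An absolute Siegel's lemma}, J. Reine Angew. Math. \textbf{476} (1996), 1--26.

\bibitem{Sch} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{SV} T. Struppeck and J. D. Vaaler, \emph{Inequalities for heights of algebraic subspaces and the Thue--Siegel principle}, in Analytic Number Theory, Progr. Math. \textbf{85}, Birkh\"auser, 1990, 493--528.

\bibitem{Wu} C. Wu, \emph{$\mathbf{Bad}(\mathbf r;\mathbf s)$ is hyperplane absolute winning}, arXiv:2609.22016.

\bibitem{Wu2} C. Wu, \emph{Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces}, arXiv:2610.24979.

\bibitem{Ya} L. Yang, \emph{Badly approximable points on manifolds and unipotent orbits in homogeneous spaces}, Geom. Funct. Anal. \textbf{29} (2019), 1194--1234.

\bibitem{Ze} F. \v Zeludevi\v c, \emph{Simultane diophantische Approximationen abh\"angiger Gr\"o\ss en in mehreren Metriken}, Acta Arith. \textbf{46} (1986), 285--296.

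\end{thebibliography}

\end{document}
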